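\documentclass[oneside,english]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{question}[thm]{Question}

\title[Forbidden Cross Intersections for Permutations]{An Elementary Proof of the Forbidden Cross Intersection Theorem for Permutations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $1\le t\le 10^{-5}\frac{n}{\ln n}$, and suppose that no member of $F\subset S_n$ agrees with a member of $G\subset S_n$ in exactly $t-1$ places. We give a short, self-contained proof that $|F||G|\le (n-t)!^2$, with equality only when $F=G$ is a coset of the pointwise stabilizer of $t$ points. This theorem is due to Keller, Lifshitz and Sheinfeld, who proved it, with an unspecified constant in place of $10^{-5}$, by combining sharp hypercontractivity in $S_n$ with the spread lemma. We replace the first tool by averaging and the second by four terms of inclusion-exclusion. The same proof gives the stability version of the theorem.
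\end{abstract}

\maketitle

\section{Introduction}

\subsection{Previous work}

Two families of sets $F,G$ are \emph{cross $t$-intersecting} if each member of $F$ shares at least $t$ elements with each member of $G$. They are \emph{cross $s$-intersection free} if no member of $F$ shares exactly $s$ elements with a member of $G$. When $F=G$, the word `cross' is dropped. We identify a permutation $\sigma$ of $[n]=\{1,\ldots,n\}$ with its graph $\{(i,\sigma(i)):i\in[n]\}$, so that these notions apply to subsets of $S_n$, and $|\sigma\cap\tau|$ counts the places where $\sigma$ and $\tau$ agree.

\medskip\noindent\textbf{Families of sets.}
The study of $t$-intersecting families of $k$-subsets of $[n]$ goes back to Erd\H{o}s, Ko and Rado~\cite{EKR}, and their maximum size was determined by Ahlswede and Khachatrian~\cite{AK}. The Erd\H{o}s--S\'os problem asks the same question for $(t-1)$-intersection free families. Exact answers in various ranges were found by Frankl and F\"uredi~\cite{FF}, by Ellis, Keller and Lifshitz~\cite{EKL}, and by Kupavskii and Zakharov~\cite{KZ}. For $t$ linear in $n$, Frankl and R\"odl~\cite{FR} obtained exponentially small bounds on the density.

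\medskip\noindent\textbf{Families of permutations.}
Ellis, Friedgut and Pilpel~\cite{EFP} confirmed the conjecture of Deza and Frankl~\cite{DF} that a $t$-intersecting family in $S_n$ has at most $(n-t)!$ members when $n\ge n_0(t)$. Keller, Lifshitz, Minzer and Sheinfeld~\cite{KLMS} proved the cross version for $t\le cn$, and Wen and Lv~\cite{WL} recently obtained sharp stability results for $n\ge 400t$. Keller, Kupavskii, Lifshitz and Sheinfeld~\cite{KKLS} determined the largest $t$-intersecting families for all $t$, once $n$ exceeds an absolute constant.

\medskip\noindent\textbf{Forbidding one intersection size for permutations.}
Ellis~\cite{Ellis} conjectured that for $n\ge n_0(t)$, the bound $(n-t)!$ extends to $(t-1)$-intersection free families, and proved this for $t=2$. Ellis and Lifshitz~\cite{EL} established the bound for $t=O(\frac{\log n}{\log\log n})$, and Kupavskii and Zakharov~\cite{KZ} for $t=\tilde O(n^{1/3})$. Keller, Lifshitz and Sheinfeld~\cite{KLS} then reached $t\le c\frac{n}{\log n}$, in the cross setting. To our knowledge, theirs is the only previous proof in this range. It rests on the level-$d$ inequality for global functions on $S_n$, due to Keevash and Lifshitz~\cite{KL}, and on a sharpened form of the spread lemma of Alweiss, Lovett, Wu and Zhang~\cite{ALWZ}.

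\subsection{Our results}

We prove the main theorem of~\cite{KLS} from first principles, with an explicit constant. A \emph{$t$-umvirate} is the set of all $(n-t)!$ permutations that extend a given bijection between two $t$-subsets of $[n]$.

\begin{thm}\label{thm:main}
Let $n\ge 2$ and $1\le t\le 10^{-5}\frac{n}{\ln n}$. If $F,G\subset S_n$ are cross $(t-1)$-intersection free, then
\[
|F||G|\le (n-t)!^2.
\]
Equality holds if and only if $F=G$ is a $t$-umvirate.
\end{thm}

As observed in~\cite{KLS}, only the constant in the range of $t$ can be improved. For even $n$, a permutation that preserves the two halves of $[n]$ never agrees with one that exchanges them. There are $(n/2)!^2$ permutations of each kind, which is more than $(n-t)!$ if $t\ge(1+\epsilon)\frac{n}{\log_2 n}$ and $n\ge n_0(\epsilon)$.

\medskip\noindent\textbf{Stability version.}
Theorem~\ref{thm:main} is an immediate consequence of the following statement, which appears in~\cite[Theorem~2]{KLS} with $100t$ in place of $6t$.

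\begin{thm}\label{thm:stability}
Let $n,t,F,G$ be as in Theorem~\ref{thm:main}. If
\[
|F||G|>\left(1-\frac{1}{(6t)^t}\right)(n-t)!^2,
\]
then some $t$-umvirate contains both $F$ and $G$.
\end{thm}

Taking $F=G$ recovers the bound conjectured by Ellis, in the same range of $t$.

\subsection{Our techniques}

A standard way to make a family pseudorandom, or \emph{global}, is to keep fixing values of its members as long as this raises its density by a factor of $\gamma$ per fixed value. In~\cite{KLS}, this is done with $\gamma=4$. The families in question have density at least $e^{-cn}$, with $c$ as small as we like, so we can afford $\gamma=e^{1/100}$ and still fix at most $n/100$ values.

With this choice, the probabilities of taking one, two or three prescribed values are at most $1.1$ times what they are for a uniformly random permutation. Since their averages are known, these upper bounds also yield lower bounds. This makes both hypercontractivity and the spread lemma unnecessary.

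\subsection{Proof overview}

Say that a family has a \emph{density bump} if for some $i,j$, more than a $\frac4n$ fraction of its members send $i$ to $j$. The proof has three steps.
\begin{enumerate}
\item \emph{Nearly uniform families contain a disjoint pair} (Section~\ref{sec:disjoint}). Pick a random member of each of two families that are pseudorandom in the above sense. The first three binomial moments of the size of their intersection are close to $1,\frac12,\frac16$. Hence they are disjoint with probability at least about $1-1+\frac12-\frac16$.

\item \emph{A forbidden intersection forces a density bump} (Section~\ref{sec:bump}). If one of two large families has no bump, we can make both nearly uniform. Averaging then provides a value that can be fixed in both at little cost. This lowers the forbidden size by one, and we apply induction.

\item \emph{From density bumps to a $t$-umvirate} (Section~\ref{sec:main}). A greedy procedure that follows the bumps finds a $t$-umvirate $U$ in which $F$ and $G$ are both dense. By Step~(2) again, their parts outside $U$ are exponentially small. These parts cannot make up for what even one permutation outside $U$ excludes from the other family.
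\end{enumerate}

\medskip\noindent\textbf{Related work.}
The plan of passing from a bump to a $t$-umvirate comes from~\cite{KLMS,KLS}. From~\cite{KLS} we also take the alternation between making the families global and fixing a common value, as well as the derangement count in Section~\ref{sec:end}. Passing to an extremal restriction of one family, and deleting the members of the other that meet it, is done in both~\cite{KZ} and~\cite{KLS}. A parameter $\gamma$ close to $1$ was already used for this problem by Kupavskii and Zakharov~\cite[Section~4]{KZ}, who find $t-1$ common values at once; here they are found one at a time, and $\gamma$ does not depend on $t$. The procedure in Lemma~\ref{lem:umvirate} is a density increment in the spirit of Frankl and R\"odl~\cite{FR}, and its case distinction corresponds to the quadratic inequality in~\cite[Section~5.1]{KLS}.

There are three simplifications relative to~\cite{KLS}. Step~(1) replaces the spread lemma and the embedding into the hypercube. The averaging in Step~(2) replaces the degree decomposition and hypercontractivity. Finally, Step~(2) applies to families with unrelated domains and ranges, and assumes nothing about one of them except that it is large. It can therefore be reused in Step~(3), which replaces the double induction on a strengthened theorem in~\cite[Section~5]{KLS}.

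\subsection{Open problems}

We have not optimized the constant $10^{-5}$. The example above suggests the following question.

\begin{question}
Does the conclusion of Theorem~\ref{thm:main} hold for all $t\le(1-\epsilon)\frac{n}{\log_2 n}$ and $n\ge n_0(\epsilon)$?
\end{question}

For a single family, Ellis and Lifshitz~\cite{EL} asked for the full range of $t$ in which the bound $(n-t)!$ holds. Our argument treats pairs of families throughout, so it does not go beyond $t=O(\frac{n}{\log n})$.

\section{Preliminaries}

This section fixes the notation and records the basic properties of restrictions. Throughout, $n$ and $t$ are as in Theorem~\ref{thm:main}, so that
\begin{equation}\label{eq:parameters}
n\ge 10^5t\qquad\text{and}\qquad \theta:=e^{-n/10^4}\le n^{-10t}.
\end{equation}

\subsection{Definitions and notations}

The elements of $[n]^2$ are called \emph{cells}. A \emph{family of order $a$} is a set $A$ of bijections between two fixed $a$-subsets of $[n]$. Each member of $A$ is a set of $a$ cells, and $|A|\le a!$. Different families may have different orders, domains and ranges. The orders of $A$ and $B$ are always denoted by $a$ and $b$.

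For a nonempty family $A$ and a set of cells $S$, let
\begin{gather*}
A(S)=\{\sigma\setminus S:\sigma\in A,\ S\subset\sigma\},\qquad
A(\overline S)=\{\sigma\in A:\sigma\cap S=\emptyset\},\\
p_A(S)=|A(S)|/|A|.
\end{gather*}
We write $x$ for the singleton $\{x\}$. The \emph{restriction} $A(S)$, if nonempty, is a family of order $a-|S|$. The family $A(\overline S)$ has order $a$, and by the union bound,
\begin{equation}\label{eq:union}
|A(\overline S)|\ge\Bigl(1-|S|\max_x p_A(x)\Bigr)|A|.
\end{equation}
If $A,B$ are cross $s$-intersection free, then directly from the definitions,
\begin{itemize}
\item[(R1)] $A(S),B(\overline S)$ are cross $s$-intersection free, and so are $A(\overline S),B(S)$;
\item[(R2)] $A(x),B(x)$ are cross $(s-1)$-intersection free for every cell $x$.
\end{itemize}
For $s=0$, the conclusion of (R2) is vacuous.

\subsection{Weights and near uniformity}

The \emph{weight} of a family $A$ is its density, discounted for each value that has been fixed:
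\[
w(A)=e^{-(n-a)/100}\cdot\frac{|A|}{a!}\le 1.
\]
The empty family has weight $0$.

\begin{defn}
A family $A$ is \emph{large} if $w(A)\ge\theta$. It is \emph{nearly uniform} if it is large and $p_A(Z)\le 1.1\,n^{-|Z|}$ for every set $Z$ of at most three cells. It has a \emph{density bump} if $p_A(x)>\frac4n$ for some cell $x$.
\end{defn}

If $A$ is large, then $e^{-(n-a)/100}\ge\theta$, and so
\begin{equation}\label{eq:order}
a\ge 0.99n.
\end{equation}
Restricting $A$ to a set $Z$ multiplies its weight by $p_A(Z)\prod_{i=0}^{|Z|-1}\bigl(e^{-1/100}(a-i)\bigr)$. Since $e^{-1/100}(0.99n-2)\ge 0.98n$, we get
\begin{equation}\label{eq:weight}
w(A(Z))\ge(0.98n)^{|Z|}\,p_A(Z)\,w(A)\qquad\text{if $A$ is large and $|Z|\le3$.}
\end{equation}

\begin{lem}\label{lem:restriction}
For every large family $A$, there is a set $S$ of at most $\frac n{100}$ cells such that $w(A(S))\ge w(A)$ and $p_{A(S)}(Z)\le1.07\,n^{-|Z|}$ whenever $|Z|\le3$.
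\end{lem}

\begin{proof}
Choose $S$ to maximize the weight of $A'=A(S)$. As $S=\emptyset$ is allowed, $w(A')\ge w(A)$. Thus $A'$ is large, and $|S|\le\frac n{100}$ by~\eqref{eq:order}. If $|Z|\le3$ and $p_{A'}(Z)>0$, then $A'(Z)=A(S\cup Z)$ has weight at most $w(A')$. By~\eqref{eq:weight}, $p_{A'}(Z)\le(0.98n)^{-|Z|}\le1.07\,n^{-|Z|}$.
\end{proof}

\section{Nearly Uniform Families Contain a Disjoint Pair}\label{sec:disjoint}

In this section we show that the classical sieve for derangements still works for nearly uniform families.

\begin{prop}\label{prop:disjoint}
If $A$ and $B$ are nearly uniform, then $\sigma\cap\tau=\emptyset$ for some $\sigma\in A$ and $\tau\in B$.
\end{prop}

\begin{proof}
Choose $\sigma\in A$ and $\tau\in B$ uniformly and independently. Let $X=|\sigma\cap\tau|$, and put
\[
E_k=\mathbb E\binom Xk=\sum_{|Z|=k}p_A(Z)p_B(Z).
\]
Since $\sum_{|Z|=k}p_A(Z)=\binom ak\le\frac{n^k}{k!}$, we have $E_1\le1.1$ and $E_3\le\frac{1.1}6<0.19$.

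To bound $E_2$ from below, let $u=1.1\,n^{-2}$. For each of the at most $n^4/2$ pairs of cells $Z$, we have $(u-p_A(Z))(u-p_B(Z))\ge0$. Summing over $Z$, and using $\binom a2,\binom b2\ge0.49n^2$ (by~\eqref{eq:parameters} and~\eqref{eq:order}), we obtain
\[
E_2\ge u\left(\binom a2+\binom b2\right)-\frac{u^2n^4}2\ge1.1\cdot0.98-0.605>0.47.
\]
The expression $1-X+\binom X2-\binom X3$ equals $1$ if $X=0$, and equals $-\binom{X-1}3\le0$ if $X\ge1$. Taking expectations gives the Bonferroni inequality
\[
\Pr[X=0]\ge1-E_1+E_2-E_3>1-1.1+0.47-0.19>0.\qedhere
\]
\end{proof}

\section{A Forbidden Intersection Forces a Density Bump}\label{sec:bump}

In this section we pass from empty intersections to intersections of a prescribed size.

\begin{prop}\label{prop:bump}
Let $s\ge0$, and let $A,B$ be cross $s$-intersection free families with $w(A),w(B)\ge2^{s+1}\theta$. Then $B$ has a density bump.
\end{prop}

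\subsection{Making both families nearly uniform}

\begin{lem}\label{lem:uniform}
Let $A,B$ be cross $s$-intersection free families with $w(A),w(B)\ge2\theta$, and suppose that $B$ has no density bump. Then there are nearly uniform, cross $s$-intersection free families $A',B'$ with $w(A')\ge0.96\,w(A)$ and $w(B')\ge0.96\,w(B)$.
\end{lem}

\begin{proof}
Apply Lemma~\ref{lem:restriction} to $A$ to get a set $S$, and put $A_1=A(S)$ and $B_1=B(\overline S)$. As $B$ has no density bump, \eqref{eq:union} gives $w(B_1)\ge0.96\,w(B)$. In particular, $B_1$ is large.

Now apply Lemma~\ref{lem:restriction} to $B_1$ to get a set $S'$, and put $A'=A_1(\overline{S'})$ and $B'=B_1(S')$. Then $B'$ is nearly uniform and $w(B')\ge w(B_1)$. Since $p_{A_1}(x)\le\frac{1.07}n$ for all $x$, \eqref{eq:union} gives $|A'|\ge0.98|A_1|$. Hence $w(A')\ge0.98\,w(A)\ge\theta$, and for $|Z|\le3$,
\[
p_{A'}(Z)\le\frac{p_{A_1}(Z)}{0.98}\le\frac{1.07}{0.98}\,n^{-|Z|}\le1.1\,n^{-|Z|}.
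\]
So $A'$ is nearly uniform too. By two applications of (R1), $A',B'$ are cross $s$-intersection free.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:bump}}

We use induction on $s$. Suppose that $B$ has no density bump, and take $A',B'$ from Lemma~\ref{lem:uniform}. If $s=0$, these families contradict Proposition~\ref{prop:disjoint}.

Let $s\ge1$. The sum of $p_{A'}(x)+p_{B'}(x)$ over all $n^2$ cells $x$ is the sum of the orders of $A'$ and $B'$, which is at least $1.98n$. So some cell $x$ satisfies $p_{A'}(x)+p_{B'}(x)\ge\frac{1.98}n$. Neither term exceeds $\frac{1.1}n$, and therefore
\[
p_{A'}(x)\ge\frac{0.88}n\qquad\text{and}\qquad p_{B'}(x)\ge\frac{0.88}n.
\]
The families $A'(x),B'(x)$ are cross $(s-1)$-intersection free by (R2). By~\eqref{eq:weight}, each has weight at least $0.98\cdot0.88\cdot0.96\cdot2^{s+1}\theta\ge2^s\theta$. However, $B'(x)$ has no density bump: none of its members contains $x$, and for every cell $y\ne x$,
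\[
p_{B'(x)}(y)=\frac{p_{B'}(\{x,y\})}{p_{B'}(x)}\le\frac{1.1}{0.88\,n}<\frac4n.
\]
This contradicts the induction hypothesis.\qed

\section{Proof of the Main Theorem}\label{sec:main}

In this section we prove Theorem~\ref{thm:stability} and deduce Theorem~\ref{thm:main}.

\subsection{Finding the $t$-umvirate}

\begin{lem}\label{lem:umvirate}
Let $F,G\subset S_n$ be cross $(t-1)$-intersection free, with $|F||G|\ge\frac56(n-t)!^2$. Then there is a set $T$ of $t$ cells such that $|F(T)|,|G(T)|\ge\frac34(n-t)!$.
\end{lem}

\begin{proof}
Starting from $(A,B)=(F,G)$ and $T=\emptyset$, we modify $A,B,T$ while maintaining that
\begin{equation}\label{eq:invariant}
A,B\text{ are cross $(t-1-|T|)$-intersection free, and }\ w(A)w(B)\ge2^t\theta.
\end{equation}
This holds initially by~\eqref{eq:parameters}, as $w(F)w(G)\ge\frac56n^{-2t}$. Since weights are at most $1$, \eqref{eq:invariant} implies that $w(A),w(B)\ge2^t\theta$.

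As long as $|T|<t$, Proposition~\ref{prop:bump} provides a cell $x$ for which the larger of $p=p_A(x)$ and $q=p_B(x)$ exceeds $\frac4n$. We describe the next step when $q\ge p$; the other case is symmetric.

\smallskip\noindent\textbf{Case 1: $(1-p)q\ge\frac2n$.} Replace $(A,B)$ by $(A(\overline x),B(x))$. This multiplies $|A||B|$ by at least $\frac2n$. By~\eqref{eq:weight}, it multiplies $w(A)w(B)$ by at least $0.98n(1-p)q>1$.

\smallskip\noindent\textbf{Case 2: $(1-p)q<\frac2n$.} As $q>\frac4n$, we have $1-p<\frac12$. Hence $q\ge p>\frac12$, which in turn gives $1-p<\frac4n$. Replace $(A,B)$ by $(A(x),B(x))$ and add $x$ to $T$. (The cell $x$ is new, since the cells of $T$ no longer occur in members of $A$ or $B$.) This multiplies $|A||B|$ by $pq\ge(1-\frac4n)^2$, and by~\eqref{eq:weight}, both weights increase.

\smallskip
By (R1) and (R2), both cases preserve~\eqref{eq:invariant}. Each step decreases $a+b$, so the procedure stops, after $t$ steps of the second kind and some number $m$ of steps of the first kind. The final orders satisfy $0.99n\le a,b\le n-t$ and $a+b=2(n-t)-m$. Therefore,
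\[
\left(\frac2n\right)^m\left(1-\frac4n\right)^{2t}|F||G|\le|A||B|\le a!\,b!\le\frac{(n-t)!^2}{(0.99n)^m}.
\]
Since $(1-\frac4n)^{2t}\ge1-\frac{8t}n\ge0.9$, the left-hand side is at least $\frac34(\frac2n)^m(n-t)!^2$. Thus $1.98^m\le\frac43$, which forces $m=0$. Consequently, $(A,B)=(F(T),G(T))$ and $|F(T)||G(T)|\ge\frac34(n-t)!^2$. Each factor is at most $(n-t)!$, and the lemma follows.
\end{proof}

\subsection{Completing the proof}\label{sec:end}

\begin{proof}[Proof of Theorem~\ref{thm:stability}]
Put $\delta=(6t)^{-t}$ and $\eta=n^{-8t}$, and note that $3\eta\le\delta\le\frac16$. Take $T$ from Lemma~\ref{lem:umvirate}, and let $U=\{\tau\in S_n:T\subset\tau\}$ be the corresponding $t$-umvirate.

\medskip\noindent\textbf{Step 1: Few permutations lie outside $U$.}
The family $G(T)$ has weight at least $\frac34e^{-t/100}\ge2^t\theta$. It has no density bump, since for every cell $x$,
\[
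p_{G(T)}(x)\le\frac{(n-t-1)!}{\frac34(n-t)!}<\frac4n.
\]
Partition $F\setminus U$ into the families $F_R=\{\sigma\in F:\sigma\cap T=R\}$, of order $n$, where $R$ ranges over the proper subsets of $T$. For $\sigma\in F_R$ and $\tau\in G\cap U$, we have $|\sigma\cap\tau|=|R|+|\sigma\cap(\tau\setminus T)|$. Hence $F_R$ and $G(T)$ are cross $s$-intersection free for $s=t-1-|R|$, and $0\le s\le t-1$. Proposition~\ref{prop:bump} now shows that $|F_R|/n!=w(F_R)<2^t\theta$. Summing over $R$ and using~\eqref{eq:parameters}, we get
\[
|F\setminus U|\le4^t\theta\,n!\le(4n)^t\theta\,|U|\le\eta|U|.
\]
By symmetry, $|G\setminus U|\le\eta|U|$.

\medskip\noindent\textbf{Step 2: No permutation lies outside $U$.}
Suppose otherwise, say $\sigma\in F\setminus U$. Let $j=t-1-|\sigma\cap T|$, so that $0\le j\le t-1$. Let $M$ be the set of cells of $\sigma$ that share no row or column with a cell of $T$. Then $|M|\ge n-2t$, and $|\sigma\cap\tau|=|\sigma\cap T|+|M\cap\tau|$ for all $\tau\in U$. Thus $G$ contains no $\tau\in U$ with $|M\cap\tau|=j$.

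Fix a $j$-subset $J\subset M$, and let $k=n-t-j$. The permutations $\tau\in U$ with $M\cap\tau=J$ correspond to those bijections between the $k$ rows and the $k$ columns missed by $T\cup J$ which are disjoint from $M\setminus J$. Extending $M\setminus J$ to a bijection between these rows and columns, we see that their number is at least the number of derangements of $k$ points, namely $k!\sum_{i=0}^k\frac{(-1)^i}{i!}\ge\frac{k!}3$. Summing over $J$ gives
\[
\frac{|U\setminus G|}{|U|}\ge\binom{n-2t}j\frac{(n-t-j)!}{3\,(n-t)!}
\ge\frac1{3\,j!}\left(\frac{n-3t}n\right)^j\ge\frac1{3(2t)^{t-1}}\ge2\delta.
\]
Together with Step~1, this yields
\[
\frac{|F||G|}{(n-t)!^2}\le(1+\eta)(1-2\delta+\eta)\le1-2\delta+3\eta\le1-\delta,
\]
contrary to the hypothesis. Hence $F,G\subset U$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $|F||G|\ge(n-t)!^2$, then by Theorem~\ref{thm:stability}, both families lie in one $t$-umvirate $U$. As $|U|=(n-t)!$, it follows that $F=G=U$ and $|F||G|=(n-t)!^2$. Conversely, every $t$-umvirate $U$ is $t$-intersecting, so the pair $F=G=U$ is cross $(t-1)$-intersection free and attains the bound.
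\end{proof}

\end{document}
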